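# A short proof of global existence for semilinear wave systems under the Katayama–Matoba–Sunagawa condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katayama, Matoba and Sunagawa proved small data global existence for a class of quadratic semilinear wave systems in three space dimensions that violate the null condition. We give a short proof. It uses one bootstrap quantity, $\sup t|\partial u|$, one energy estimate on hyperboloids, and one ordinary differential equation, which is never differentiated. We also reprove their results on asymptotic behavior, and show that global existence requires only that the asymptotic system have bounded solutions.

## 1. Introduction

Consider the Cauchy problem for $u:[0,\infty)\times\mathbb R^3\to\mathbb R^N$,

$$
\Box u=F(\partial u),\qquad (u,\partial_tu)|_{t=0}=\varepsilon(f,g),\qquad f,g\in C_0^\infty(\mathbb R^3;\mathbb R^N). \tag{1}
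$$

Here $\Box=\partial_t^2-\Delta$, $\partial=(\partial_t,\nabla)$, and each component of $F$ is a real quadratic form with constant coefficients. For $\omega\in\mathbb S^2$ put $\hat\omega=(-1,\omega)$. The reduced nonlinearity is

$$
Q_\omega(Y)=F(\hat\omega Y)=F(-Y,\omega_1Y,\omega_2Y,\omega_3Y),\qquad Y\in\mathbb R^N .
$$

The null condition of Christodoulou and Klainerman says that $Q_\omega\equiv0$ for all $\omega$. Katayama, Matoba and Sunagawa [KMS] introduced a weaker condition.

**(H)** There is a continuous family $A(\omega)$, $\omega\in\mathbb S^2$, of positive definite symmetric matrices such that $A(\omega)Y\cdot Q_\omega(Y)=0$ for all $\omega$ and $Y$.

Their main theorem is the following.

**Theorem 1** ([KMS, Theorem 2.1]). *Assume (H). For any $f,g$ there is $\varepsilon_0>0$ such that (1) has a unique global $C^\infty$ solution for $0<\varepsilon\le\varepsilon_0$. It satisfies $|\partial u|\le C\varepsilon(1+t)^{-1}$.*

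### Previous work

Condition (H) is a case of the weak null condition of Lindblad and Rodnianski [LR]. See [Ka] for a monograph on this subject. Keir [Ke2] proved global existence, also for quasilinear systems, when solutions of the asymptotic system are bounded and stay bounded under rapidly decaying forcing. His proof rests on the long $r^p$-weighted analysis in [Ke1]. Assuming boundedness alone, Oliynyk and Olvera-Santamaría [OO] and Olvera-Santamaría [O] used Fuchsian methods to construct solutions near spatial infinity and near future null infinity, respectively.

The most direct proof of Theorem 1 that I know is the original one.

### What is new

In [KMS], the energy estimate needs almost sharp pointwise decay of higher derivatives. Recovering that decay requires a hierarchy of differentiated transport equations. Pointwise estimates for commuted fields are recovered in [Ke2] as well.

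We remove this part of the argument. Lorentz boosts are tangent to hyperboloids, so Moser's product inequality applies to them there. The bound $t|\partial u|\le\delta$ *alone* then controls all the boost energies. The Sobolev inequality gives enough decay to make the error in the undifferentiated transport equation integrable.

| | [KMS] | This proof |
|---|---|---|
| Commuting fields | 11, up to order at least 7 | 3, up to order 3 |
| Bootstrap | two weighted norms, one of higher order | $\sup t\lvert\partial u\rvert$ |
| Energy estimate | induction on the order | one use of Gronwall's lemma |
| Source of decay | Hörmander's $L^1$–$L^\infty$ estimate | Sobolev inequality |
| Transport equations | a hierarchy, with a second induction | one |

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 reproves the asymptotic results of [KMS], with a monotonicity argument in place of their iterative construction of profiles. Section 5 weakens (H) to boundedness of the asymptotic system. No result of [KMS] is used.

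The individual tools are known. The hyperboloidal method is due to Klainerman [Kl]; see also [H, LM]. Commuting only with boosts follows Wong [W], and interpolation inequalities on hyperboloids appear in [AW]. Integration along outgoing rays goes back to John and Hörmander (see [H]). Combining sharp decay with slowly growing energies is familiar from the work of Lindblad and Rodnianski. Our use of (H) along a ray is that of [KMS].

## 2. Preliminaries

Write $r=|x|$ and $\omega=x/r$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $F,A,f,g$ and on the number of derivatives. They do not depend on $\varepsilon$, or on the parameters $\delta,T$ below.

The equation is invariant under translations and under $u\mapsto u(\lambda t,\lambda x)$. We may therefore pose the data at $t=2$, with support in $r\le1$. By finite propagation speed, $u$ vanishes outside

$$
K=\{t\ge2,\ r\le t-1\}.
$$

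Put $s=\sqrt{t^2-r^2}$. In $K$ we have $1\le t-r\le s\le t$. For $T\ge 2$ the set $K_T=K\cap\{s\le T\}$ is compact, and $K_2\subset\{t\le 5/2\}$. Let $\mathcal H_s$ be the hyperboloid $t=\sqrt{s^2+r^2}$, and let

$$
\|\phi\|_s^2=\int_{\mathcal H_s}|\phi|^2dx=\int_{\mathbb R^3}\big|\phi(\sqrt{s^2+r^2},x)\big|^2dx .
$$

**Local theory.** We use the standard local theory of semilinear symmetric hyperbolic systems [R, Chapter 6]: smooth solutions exist locally, are unique, depend smoothly on the data, and continue as long as they stay bounded. Applied to $\partial u$, it gives two facts.

* For small $\varepsilon$, the solution exists for $2\le t\le3$, and it and each of its derivatives are $O(\varepsilon)$ there.
* A smooth solution below $\mathcal H_T$ with $\partial u$ bounded extends to the region below $\mathcal H_{T'}$ for some $T'>T$.

For the second fact, use $(s,x)$ as coordinates. The system for $\partial u$ remains symmetric hyperbolic because the hyperboloids are spacelike. Its coefficients at large $|x|$ play no role, since $K_T$ is compact.

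**Boosts and energy.** The boosts $L_j=t\partial_j+x_j\partial_t$, $j=1,2,3$, are tangent to $\mathcal H_s$ and commute with $\Box$. Each commutator $[L_j,\partial_a]$ is zero or minus a coordinate derivative. Write $L\phi=(L_1\phi,L_2\phi,L_3\phi)$ and

$$
|\phi|_k=\sum_{|I|\le k}|L^I\phi|,
$$

where $L^I$ runs over products of $|I|$ boosts. For $\phi$ vanishing outside $K$, define

$$
E(s,\phi)^2=\int_{\mathcal H_s}\Big(|\partial\phi|^2+2\sum_j\frac{x_j}t\,\partial_t\phi\cdot\partial_j\phi\Big)dx
=\|(s/t)\partial_t\phi\|_s^2+\|t^{-1}L\phi\|_s^2 .
$$

Since $\partial_j=t^{-1}L_j-(x_j/t)\partial_t$, this energy also controls $\|(s/t)\partial\phi\|_s$. Integrating $\partial_t\phi\cdot\Box\phi$ between hyperboloids gives $\frac d{ds}E^2=2\int_{\mathcal H_s}(s/t)\,\partial_t\phi\cdot\Box\phi\,dx$. Hence

$$
E(s,\phi)\le E(2,\phi)+\int_2^s\|\Box\phi\|_\tau\,d\tau . \tag{2}
$$

**Sobolev and Moser inequalities.** On a fixed ball or annulus $B\subset\mathbb R^3$ we have the textbook inequalities

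$$
\|\phi\|_{L^\infty(B)}\lesssim\|\phi\|_{H^2(B)},\qquad
\|F(\phi)\|_{H^k(B)}\lesssim\|\phi\|_{L^\infty(B)}\|\phi\|_{H^k(B)} . \tag{3}
$$

The second is Moser's product inequality [T, Chapter 13, §3], transferred to $B$ by an extension operator. Rescaling carries both to hyperboloids.

**Lemma.** *For smooth compactly supported $\phi$ on $\mathcal H_s$, uniformly in $s$,*

$$
\sup_{\mathcal H_s}t^{1/2}|\phi|\lesssim\big\|t^{-1}|\phi|_2\big\|_s, \tag{4}
$$

$$
\big\||F(\phi)|_k\big\|_s\lesssim\Big(\sup_{\mathcal H_s}t|\phi|\Big)\big\|t^{-1}|\phi|_k\big\|_s . \tag{5}
$$

*Proof.* Split $\mathbb R^3$ into the ball $r<\lambda$ with $\lambda=s$, and the shells $\lambda/2\le r<\lambda$ with $\lambda=2s,4s,\dots$. On each piece $D$ put $x=\lambda y$. Then $y$ ranges over a set $B$ which is either the unit ball or $\{1/2\le|y|<1\}$. On $\mathcal H_s$,

$$
t=\lambda a(y),\qquad L_j=a(y)\,\partial_{y_j},\qquad a(y)=\sqrt{(s/\lambda)^2+|y|^2}.
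$$

On $B$ we have $1/2\le a\le2$, and each derivative of $a$ is bounded uniformly in $s$ and $\lambda$. So $t\approx\lambda$ on $D$, and

$$
\big\||\phi|_k\big\|_{L^2(D)}\approx\lambda^{3/2}\|\phi\|_{H^k(B)} .
$$

Thus (3) gives (4) and (5) on each piece. Take the supremum over the pieces for (4), and sum the squares for (5). ∎

## 3. Proof of Theorem 1

Suppose that $u$ is a smooth solution up to and including $\mathcal H_T$, and that

$$
t|\partial u|\le\delta\quad\text{in }K_T, \tag{6}
$$

where $\delta\in(0,1]$ is fixed in Step 1. We show that $t|\partial u|\lesssim\varepsilon$ in $K_T$.

**Step 1: energy.** Fix $k\ge3$; the value $k=3$ suffices for Theorem 1. Let $E_k(s)=\sum_{|I|\le k}E(s,L^Iu)$. By the commutation relations,

$$
s\,\big\|t^{-1}|\partial u|_k\big\|_s+\big\|t^{-1}|Lu|_k\big\|_s\lesssim E_k(s).
$$

Since $\Box L^Iu=L^IF(\partial u)$, the estimates (2), (5) and (6) give

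$$
E_k(s)\le C\varepsilon+C_k\delta\int_2^sE_k(\tau)\frac{d\tau}\tau .
$$

Fix $\delta$ with $C_k\delta\le1/8$. Gronwall's lemma gives $E_k(s)\lesssim\varepsilon s^{1/8}$. By (4), and by the local theory on $K_2$,

$$
s|\partial u|_{k-2}+|Lu|_{k-2}\lesssim\varepsilon t^{-1/2}s^{1/8}\le\varepsilon t^{-3/8}\quad\text{in }K_T. \tag{7}
$$

Where $r\le t/2$ we have $s\approx t$, so (7) already gives $t|\partial u|\lesssim\varepsilon$.

**Step 2: the equation along outgoing rays.** Put

$$
\partial_+=\partial_t+\partial_r,\qquad U=\frac r2(\partial_r-\partial_t)u,\qquad G=\nabla u+\omega\,\partial_tu .
$$

Then $|U|\le r|\partial u|$, $\partial_+u=\omega\cdot G$, and $U/r=-\partial_tu+\frac12\omega\cdot G$. Therefore

$$
\partial u=-\hat\omega\,\partial_tu+(0,G)=\hat\omega\,U/r+O(|G|). \tag{8}
$$

The identity

$$
tG=Lu+(t-r)\,\omega\,\partial_tu, \tag{9}
$$

together with $t-r\le s$ and (7), shows that $|G|\lesssim\varepsilon t^{-11/8}$.

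The spherical Laplacian is $\Delta_{\mathbb S^2}=\sum_{i<j}\Omega_{ij}^2$, where $\Omega_{ij}=(x_i/t)L_j-(x_j/t)L_i$. The functions $x_j/t$ and $L_i(x_j/t)$ are bounded in $K$, so $|\Delta_{\mathbb S^2}u|\lesssim|Lu|_1$.

In polar coordinates, the wave equation reads

$$
-2\partial_+U=rF(\partial u)+\partial_+u+r^{-1}\Delta_{\mathbb S^2}u .
$$

By (8), $rF(\partial u)=r^{-1}Q_\omega(U)+O(r|\partial u||G|)$, and $r|\partial u|\le1$ by (6). So for $r\ge t/2$,

$$
\partial_+U=-\frac1{2r}Q_\omega(U)+R,\qquad |R|\lesssim|G|+t^{-1}|Lu|_1\lesssim\varepsilon t^{-11/8}. \tag{10}
$$

**Step 3: use of (H).** Take $(t,r\omega)\in K_T$ with $r\ge t/2$. Follow the integral line of $\partial_+$ backwards from this point. Along it, $\omega$ and $t-r$ are constant and $s$ decreases. It therefore stays in $K_T$ until it meets $r=t/2$, at the time $t_0=2(t-r)\ge2$.

The norms $|Y|_A=(A(\omega)Y\cdot Y)^{1/2}$ are uniformly equivalent to $|Y|$, by compactness of $\mathbb S^2$. By (H) and (10), along the ray,

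$$
\frac d{dt}|U|_A^2=2A(\omega)U\cdot R\le2|U|_A|R|_A .
$$

Consequently

$$
|U(t)|\lesssim|U(t_0)|+\int_{t_0}^t|R|\,dt' . \tag{11}
$$

Both terms are $O(\varepsilon)$, by Step 1 and (10). By (8), $t|\partial u|\lesssim|U|+t|G|\lesssim\varepsilon$.

**Conclusion.** The function $\mu(T)=\max_{K_T}t|\partial u|$ is continuous, and $\mu(2)\le C\varepsilon$. We have shown that $\mu(T)\le\delta$ implies $\mu(T)\le C\varepsilon$, with $C$ independent of $T$. If $C\varepsilon<\delta$, then $\mu(T)\le C\varepsilon$ for as long as the solution exists. By the local theory, the solution extends past every $\mathcal H_T$. It is therefore global, smooth and unique, and $t|\partial u|\le C\varepsilon$. ∎

## 4. Asymptotic behavior

Let $\|\phi(t)\|_E^2=\frac12\int|\partial\phi(t,x)|^2dx$. We say that $\phi$ has *radiation field* $P\in L^2(\mathbb R\times\mathbb S^2)$ if

$$
\big\|\partial\phi(t)-\hat\omega\,r^{-1}P(r-t,\omega)\big\|_{L^2(\mathbb R^3)}\to0\qquad(t\to\infty).
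$$

In that case $\|\phi(t)\|_E\to\|P\|_{L^2}$. For a free wave, $P$ is the Lax–Phillips translation representation of its data [LP].

**Theorem 2** ([KMS, Theorems 8.1 and 2.2]). *Let $N=2$. Assume that (H) holds, that the null condition fails, and that $\varepsilon$ is small.*

*(a) There is a finite energy free wave $u^+$ with $\|u(t)-u^+(t)\|_E\to0$. Its radiation field satisfies $b(\omega)\cdot P(\sigma,\omega)=0$ almost everywhere. Here $b:\mathbb S^2\to\mathbb R^2$ is bounded, nonzero almost everywhere, and independent of the data.*

*(b) Suppose that $Q_\omega(Y)=c(\omega)(-c_0Y_1Y_2,\ Y_1^2)$ with a constant $c_0>0$. Then $\|u_1(t)\|_E\to0$, and*

$$
\|u_2^+(0)\|_E=\big(c_0^{-1}\|u_1(0)\|_E^2+\|u_2(0)\|_E^2\big)^{1/2}+O(\varepsilon^2).
$$

*Proof.* The assertions are unaffected by the normalization in Section 2, which we keep.

**Step 1: decay in $t-r$.** By Theorem 1, for small $\varepsilon$ we may use (7) with $k=4$ on all of $K$. It gives

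$$
|\Box L^Iu|\lesssim|\partial u|_2^2\lesssim\varepsilon^2t^{-1}s^{-7/4}\le\varepsilon^2r^{-1}\big((t+r)(t-r)\big)^{-7/8},\qquad|I|\le2 .
$$

Following John [J], we use the positivity of the fundamental solution to compare with this radial source. The free part of $L^Iu$ is $O(\varepsilon/t)$ by Kirchhoff's formula. D'Alembert's formula for radial waves then gives, in $K$,

$$
|u|_2\lesssim\frac\varepsilon t+\frac{\varepsilon^2}r\int_{t-r}^{t+r}p^{-7/8}dp\int_0^{t-r}q^{-7/8}dq\lesssim\varepsilon t^{-3/4}.
$$

Here the first integral is $O(rt^{-7/8})$ and the second is $O(t^{1/8})$.

Let $S=t\partial_t+r\partial_r$. Direct computation gives

$$
(S+2)S=s^2\Box+\sum_jL_j^2-\Delta_{\mathbb S^2},\qquad s^2\partial_t=tS-x\cdot L .
$$

The first identity shows that $S(t^2Su)=O(\varepsilon t^{5/4})$. On lines through the origin $S=t\,d/dt$, so integration from $t=2$ gives $|Su|\lesssim\varepsilon t^{-3/4}$. The second identity now gives $(t-r)|\partial_tu|\lesssim\varepsilon t^{-3/4}$.

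By (9), $|G|\lesssim\varepsilon t^{-7/4}$. Hence $|U|\lesssim\varepsilon t^{-3/4}$ for $r\le t/2$, and by (10), $|R|\lesssim\varepsilon t^{-7/4}$ for $r\ge t/2$. Using (11) with $t_0=2(t-r)$, we obtain

$$
|U|\lesssim\varepsilon(t-r)^{-3/4},\qquad|G|\lesssim\varepsilon t^{-7/4}\qquad\text{in }K. \tag{12}
$$

**Step 2: convergence along rays.** Write $A=A(\omega)$ and $J(Z_1,Z_2)=(-Z_2,Z_1)$. With $Z=AY$, condition (H) is the polynomial identity $Z_1Q_{\omega,1}+Z_2Q_{\omega,2}=0$. It forces

$$
Q_\omega(Y)=\ell(Y)\,JAY
$$

for a linear form $\ell(Y)=b(\omega)\cdot Y$. The function $b$ is bounded, since $|\ell(Y)|=|Q_\omega(Y)|/|AY|$. It vanishes only where $Q_\omega\equiv0$. This is a null set of $\mathbb S^2$, because $Q_\omega$ is polynomial in $\omega$ and the null condition fails.

Fix $\omega$ with $b(\omega)\neq0$. Put $v=A^{-1}b(\omega)$ and $m(Y)=Jv\cdot Y$. Then $m(JAY)=\ell(Y)$. Along a ray $r=t+\sigma$ in the direction $\omega$, for large $t$, (10) gives

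$$
\frac d{dt}m(U)=-\frac{\ell(U)^2}{2r}+m(R),\qquad\frac d{dt}|U|_A^2=2AU\cdot R .
$$

Since $U$ is bounded and $R$ is integrable, $\int^\infty\ell(U)^2\,dt/r$ is finite, and both $m(U)$ and $|U|_A^2$ converge.

We have $\ell(Y)=Av\cdot Y$ and $m(v)=0$, so $\ell$ and $m$ are orthogonal coordinates for $|\cdot|_A$. That is, $|Y|_A^2=\alpha\ell(Y)^2+\beta m(Y)^2$ with $\alpha,\beta>0$. Thus $\ell(U)^2$ converges. Its limit is zero because the integral above is finite. So $U$ tends to a limit $P(\sigma,\omega)$ with $b\cdot P=0$.

By (12) and dominated convergence, $\mathbf 1_{\sigma>-t}\,U(t,(t+\sigma)\omega)\to P$ in $L^2(\mathbb R\times\mathbb S^2)$. Also $\|G(t)\|_{L^2}\lesssim\varepsilon t^{-1/4}$. By (8), $u$ has radiation field $P$.

**Step 3: the free wave.** Every element of $L^2(\mathbb R\times\mathbb S^2)$ is the radiation field of a finite energy free wave. This is classical [LP], and we recall a proof.

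For $W\in C_0^\infty(\mathbb R\times\mathbb S^2)$, the function $\psi=r^{-1}W(r-t,\omega)$ has radiation field $\partial_\sigma W$. For large $t$, $\Box\psi=-r^{-3}\Delta_{\mathbb S^2}W$ has $L^2$ norm $O(t^{-2})$. Duhamel's formula from $t=\infty$ gives a free wave with the same radiation field, and so with energy norm $\|\partial_\sigma W\|_{L^2}$. The functions $\partial_\sigma W$ are dense, since an $L^2$ function independent of $\sigma$ is zero. This linear isometry therefore extends to all of $L^2$.

Let $u^+$ be the free wave with radiation field $P$. Then $u-u^+$ has radiation field zero, which proves (a).

**Step 4: proof of (b).** Here we may take $A=\operatorname{diag}(1,c_0)$ and $b=(c(\omega),0)$. So $P_1=0$, and $\|u_1(t)\|_E\to0$.

Let $e(t)=\|u_1(t)\|_E^2+c_0\|u_2(t)\|_E^2$. By (8), $F(\partial u)=Q_\omega(\partial_tu)+O(|G||\partial u|)$. Hence (H) and (12) give

$$
|e'(t)|=\Big|\int A\partial_tu\cdot F(\partial u)\,dx\Big|\lesssim\varepsilon t^{-7/4}e(t).
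$$

So $c_0\|u_2^+\|_E^2=\lim_{t\to\infty}e(t)$ equals the initial value of $e$ times $1+O(\varepsilon)$. Taking square roots proves (b). ∎

## 5. Boundedness of the asymptotic system suffices

Condition (H) entered Section 3 only in Step 3. It can be replaced by the following condition.

**(B)** There is $M\ge1$ such that, for every $\omega$, every solution of $Y'=-\frac12Q_\omega(Y)$ exists for all $\tau\ge0$ and satisfies $|Y(\tau)|\le M|Y(0)|$.

Clearly (H) implies (B). By the scaling $Y\mapsto\lambda Y(\lambda\tau)$, condition (B) just says that solutions with small data are uniformly bounded. This is the type of hypothesis used in [OO]. For the systems (1), the next result shows that the additional stability hypothesis of [Ke2] is not needed. I have not seen it stated elsewhere.

**Theorem 3.** *Theorem 1 holds with (B) in place of (H).*

*Proof.* We need only bound $U$ on the ray in Step 3 of Section 3. Parametrize that ray by $r=(t_0/2)e^\tau$, $0\le\tau\le\tau_1$. By (6), (7) and (10),

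$$
\frac{dU}{d\tau}=-\tfrac12Q_\omega(U)+h,\qquad|h|\lesssim\varepsilon e^{-3\tau/8},\qquad|U|\le\delta,\qquad|U(0)|\lesssim\varepsilon .
$$

Let $Y$ solve the unforced equation with the *final* value $Y(\tau_1)=U(\tau_1)$. Since $Q_\omega$ is even, $-Y(\tau_1-\tau)$ solves the same equation. So by (B), $Y$ exists on $[0,\tau_1]$ and $|Y|\le M\delta$ there.

Choose $\delta$ so small that, in addition, each $\frac12Q_\omega$ has Lipschitz constant at most $1/4$ on the ball of radius $M\delta$. Gronwall's lemma, applied backwards from $\tau_1$, gives

$$
|Y(0)-U(0)|\le\int_0^{\tau_1}e^{\tau/4}|h(\tau)|\,d\tau\lesssim\varepsilon .
$$

Using (B) again, $|U(\tau_1)|=|Y(\tau_1)|\le M|Y(0)|\lesssim\varepsilon$. The rest of Section 3 is unchanged. ∎
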